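\documentclass[11pt, a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem*}{Remark}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\bn}{\mathbf{n}}
\def\Proof{\noindent{\bf Proof.}\quad}
\def\qed{\hfill$\square$\smallskip}

\title{A short proof of homological stability for the ribbon Higman--Thompson groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F36, 20J05, 57M07}
\keywords{Ribbon Higman--Thompson groups, braided Higman--Thompson groups, homological stability, splitting complex, Artin complex.}

\begin{document}

\begin{abstract}
We give a short proof of Skipper and Wu's theorem that the homology of the ribbon Higman--Thompson groups, with abelian coefficients, does not depend on the number of roots. The groups act on a complex of splittings, which is acyclic because it is a directed union of Artin complexes of braid groups. The theorem then follows by induction on the homological degree. The proof uses no mapping class groups and quotes no stability theorem. It also applies to the braided Higman--Thompson groups.
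\end{abstract}

\maketitle

\section*{Introduction}

Thompson's group $V$ belongs to the two-parameter family of Higman--Thompson groups $V_{d,r}$, whose elements are pairs of $d$-ary forests with $r$ roots, together with a permutation matching their leaves. Using braids in place of permutations gives the braided Higman--Thompson groups $bV_{d,r}$, which originate with Brin \cite{Bri07} and Dehornoy \cite{Deh06}. Using ribbon braids gives the ribbon Higman--Thompson groups $RV_{d,r}$ and their oriented subgroups $RV^+_{d,r}$, studied by Thumann \cite{Th17} and by Skipper and Wu \cite{SkW23}.

On the way to showing that $V$ is acyclic, Szymik and Wahl \cite{SzW19} proved that adding a root does not change the homology of $V_{d,r}$. Skipper and Wu \cite{SkW25} obtained the same conclusion for $RV_{d,r}$ and $RV^+_{d,r}$. They realize these groups as asymptotic mapping class groups and apply the stability theorem of Randal-Williams and Wahl \cite{RWW17}. The connectivity hypothesis of that theorem is verified through a chain of complexes of embeddings, loops and tethered curves, using complete joins, bad simplices arguments and the mutual link trick. We know of no other proof in the literature.

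In this paper we prove their theorem in full, directly from forest diagrams.

\begin{thm*}[\ref{thm-main}]
Let $d\geq 2$, and let $G_r$ denote $RV_{d,r}$ for all $r$, or $RV^+_{d,r}$ for all $r$, or $bV_{d,r}$ for all $r$. Put $G_\infty=\bigcup_r G_r$. For every $H_1(G_\infty)$-module $M$, every $i\geq 0$ and every $r\geq 1$, adding a root induces an isomorphism
\[ H_i(G_r;M)\longrightarrow H_i(G_{r+1};M). \]
\end{thm*}

\begin{rem*}
The case of $bV_{d,r}$ is not covered by \cite{SkW25}, where it is noted that the geometric method does not readily apply to these groups.
\end{rem*}

The simplification comes from the choice of complex. The standard approach splits off one root at a time. That operation is not preserved by expanding a diagram, since expansion turns one band into $d$ bands. We use splittings into blocks of arbitrary size, and these are preserved. Our complex is therefore a directed union of the corresponding complexes for the braid groups, whose connectivity follows from general position. The stabilizers are products of groups $G_n$, so an induction shows that adding a root is surjective on homology. Injectivity is a formal consequence of surjectivity. Beyond the definition of the groups, we use only textbook homological algebra and topology, including the asphericity of the configuration spaces of the plane.

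Splitting complexes go back to Charney \cite{Cha80}. They were developed as a general tool for stability by Hepworth \cite{Hep20}, whose examples include the braid groups, and by Galatius, Kupers and Randal-Williams \cite{GKRW}. These works are the closest in method to ours. The connectivity of the Artin complex is due to Deligne \cite[Theorem 2.15]{Del72}. Exhausting a complex along the directed set of forests is familiar from Brown's work on finiteness properties \cite{Bro87}. The isomorphisms $G_r\cong G_{r+d-1}$ are used in \cite{SzW19,SkW25} to improve a stable range. Our use of them to obtain injectivity is a form of the conjugacy idempotent of Freyd and Heller \cite{FH93}.

\subsection*{Outline of paper}
Section \ref{sec:tools} contains two standard lemmas, with proofs. Section \ref{sec:groups} defines the groups and places them in a groupoid. In Section \ref{sec:stab} we show that the splitting complex is acyclic and deduce the theorem.

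\subsection*{Notation and convention.}
Morphisms are composed from left to right. A semi-simplicial set is \emph{acyclic} if it is nonempty and its reduced integral homology vanishes. For groups $\Gamma'\leq\Gamma$, we write $H_*(\Gamma,\Gamma';M)$ for the relative homology, which is the third term in the long exact sequence of $H_*(\Gamma';M)\to H_*(\Gamma;M)$. A \emph{composition} of $l$ is a tuple $\bn=(n_0,\dots,n_{p+1})$ of positive integers with $p\geq 0$ and with sum $|\bn|=l$. For $0\leq j\leq p$, the tuple $\partial_j\bn$ is obtained by replacing $n_j,n_{j+1}$ with their sum.

\section{Connectivity and homology tools}\label{sec:tools}

This section collects the two general facts that we need. Neither involves Thompson groups.

\subsection{The Artin complex}
For a composition $\bn$ of $l$, placing braids side by side gives a homomorphism $B_{n_0}\times\cdots\times B_{n_{p+1}}\to B_l$ of braid groups. It is injective, as each factor is recovered by deleting the other strands. Denote its image by $B_\bn$.

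\begin{defn}
For $l\geq 2$, the \emph{Artin complex} $Y_l$ is the semi-simplicial set whose set of $p$-simplices is $\coprod_\bn B_l/B_\bn$, where $\bn$ runs over the compositions of $l$ with $p+2$ entries. The $j$-th face of $\beta B_\bn$ is $\beta B_{\partial_j\bn}$.
\end{defn}

\begin{lem}[Deligne]\label{lem-artin}
We have $\widetilde H_q(Y_l)=0$ for $q\leq l-3$.
\end{lem}

\Proof
Let $C_l$ be the space of $l$-element subsets of $\BC$, based at $\{1,\dots,l\}$. It is a $K(B_l,1)$ \cite{FN62}, so its universal cover $\widetilde C_l$ is a contractible $2l$-manifold. Write $x_1\leq\dots\leq x_l$ for the real parts of the points of a configuration. For $1\leq j<l$, let $U_j\subset C_l$ be the open set where $x_j<x_{j+1}$. Let $\widetilde U_j$ be its preimage in $\widetilde C_l$, and put $\widetilde U=\bigcup_j\widetilde U_j$.

The complement of $\widetilde U$ lies over the configurations contained in a vertical line. It is a closed submanifold of dimension $l+1$, hence of codimension $l-1$. By general position, $\widetilde U$ is $(l-3)$-connected.

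The $(p+1)$-fold intersections of the $U_j$ are indexed by the compositions $\bn$ with $p+2$ entries. The intersection $U_\bn$ consists of the configurations that vertical lines cut into consecutive groups of $n_0,\dots,n_{p+1}$ points. Translating these groups horizontally shows that $U_\bn\simeq\prod_j C_{n_j}$, and $\pi_1(U_\bn)$ maps isomorphically onto $B_\bn\leq B_l$. Thus the components of the preimage of $U_\bn$ are contractible and are indexed by $B_l/B_\bn$, compatibly with the face maps. The $E^1$-page of the Mayer--Vietoris spectral sequence of the cover $\{\widetilde U_j\}$ therefore has a single nonzero row, which is the chain complex of $Y_l$. Hence $H_*(Y_l)\cong H_*(\widetilde U)$.
\qed

\subsection{Relative equivariant homology}
We use the spectral sequence of a group action \cite[VII.7]{Bro82} in the following relative form. Subscripts denote stabilizers.

\begin{lem}\label{lem-ss}
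Let $\Gamma'\leq\Gamma$ act on acyclic semi-simplicial sets $X'$ and $X$ respectively, and let $M$ be a $\Gamma$-module. Let $t\colon X'\to X$ be a $\Gamma'$-map that induces a bijection from the $\Gamma'$-orbits of simplices of $X'$ to the $\Gamma$-orbits of simplices of $X$. Suppose that $H_q(\Gamma_{t\sigma},\Gamma'_\sigma;M)=0$ for all simplices $\sigma$ of $X'$ and all $q<i$. Then $H_i(\Gamma,\Gamma';M)$ is generated by the images of the groups $H_i(\Gamma_{tv},\Gamma'_v;M)$, where $v$ runs over the vertices of $X'$.
\end{lem}

\Proof
Let $P_*$ be a free resolution of $\BZ$ over $\BZ\Gamma$. Consider the double complex whose $p$-th column is the mapping cone of
\[ P_*\otimes_{\Gamma'}(C_p(X')\otimes M)\longrightarrow P_*\otimes_{\Gamma}(C_p(X)\otimes M). \]
As $X'$ and $X$ are acyclic, its total homology is $H_*(\Gamma,\Gamma';M)$. By Shapiro's lemma and the hypothesis on orbits, the column filtration gives $E^1_{p,q}=\bigoplus_\sigma H_q(\Gamma_{t\sigma},\Gamma'_\sigma;M)$, with one summand for each orbit of $p$-simplices. In total degree $i$ only $E^1_{0,i}$ can be nonzero, so it surjects onto the abutment.
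\qed

\section{Ribbon Higman--Thompson groups and their groupoid}\label{sec:groups}

We now recall the diagram definition of the groups. As in \cite{BFM+16,Th17}, it is convenient to let the two forests of a diagram have different numbers of roots.

\subsection{Forest diagrams}
Fix $d\geq2$. A \emph{forest} is a nonempty finite ordered sequence of finite planar rooted $d$-ary trees. A \emph{caret} is a tree consisting of a root and its $d$ children. The trivial forest with $n$ roots is denoted $1_n$. A forest \emph{extends} $F$ if it is obtained by attaching trees to the leaves of $F$. Any two forests with the same number of roots have a common extension.

The ribbon braid group is $RB_l\cong\BZ^l\rtimes B_l$, where $\BZ^l$ counts the half twists of the $l$ bands. Throughout, $R_l$ stands for one of the three families
\[ RB_l=\BZ^l\rtimes B_l,\qquad RB_l^+=(2\BZ)^l\rtimes B_l,\qquad B_l, \]
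and its elements are called ribbon braids. Each family is closed under juxtaposition, under deleting bands, and under cutting a band lengthwise into $d$ bands. Cutting is undone by deleting all but one of the pieces.

\begin{defn}
A \emph{diagram} from $m$ to $n$ is a triple $(F,\beta,E)$. Here the top forest $F$ has $m$ roots, the bottom forest $E$ has $n$ roots, both have $l$ leaves for some $l$, and $\beta\in R_l$ joins the leaves of $F$ to those of $E$. A \emph{simple expansion} cuts one band into $d$ bands and attaches a caret to the leaf at each of its ends. An \emph{expansion} is a finite sequence of simple expansions. We write $\CG(m,n)$ for the set of diagrams from $m$ to $n$, modulo the equivalence relation generated by expansion.
\end{defn}

Simple expansions at different bands commute. So a diagram has exactly one expansion with any prescribed extension of its top forest, and likewise for its bottom forest. In particular, equivalent diagrams have a common expansion. Since cutting is compatible with stacking ribbon braids, the rule
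\[ [F,\beta,E]\,[E,\gamma,E']=[F,\beta\gamma,E'] \]
makes $\CG$ a groupoid whose objects are the positive integers. By definition, $G_r=\CG(r,r)$ is $RV_{d,r}$, $RV^+_{d,r}$ or $bV_{d,r}$, according to the choice of $R_l$. Counting leaves shows that $\CG(m,n)$ is nonempty exactly when $m\equiv n \pmod{d-1}$.

A diagram can be recovered from its top forest $F$ and any one of its expansions: keep one band below each leaf of $F$, and prune the bottom forest accordingly. Consequently,
\begin{equation}\label{eq-unique}
\text{equivalent diagrams with the same top forest are equal.}
\end{equation}
In particular, $\beta\mapsto[1_l,\beta,1_l]$ embeds $R_l$ in $G_l$. We also regard a forest $F$ with $l$ leaves as the morphism $[F,1,1_l]$. Then products of forests are given by grafting, and $[F,\beta,E]=F\beta E^{-1}$. Expanding $(1_l,\beta,1_l)$ shows that for each $\beta\in R_l$ and each forest $F'$ with $l$ roots, there are a forest $E$ and a ribbon braid $\beta'$ with
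\begin{equation}\label{eq-cable}
\beta E=F'\beta'.
\end{equation}

\subsection{Sums and coefficients}
Placing diagrams side by side defines an associative functor $\oplus\colon\CG\times\CG\to\CG$, which is addition on objects. Adding a root is the homomorphism
\[ s\colon G_r\to G_{r+1},\qquad s(g)=g\oplus 1_1 . \]

\begin{lem}\label{lem-sum}
Let $g_j\in\CG(m_j,n_j)$ for $0\leq j\leq k$. If $g_0\oplus\cdots\oplus g_k$ is a ribbon braid, then $m_j=n_j$ and $g_j\in R_{m_j}$ for all $j$. Moreover, $\oplus$ is injective on $G_{m_0}\times\cdots\times G_{m_k}$.
\end{lem}

\Proof
Call the sum $\gamma\in R_l$, and choose a diagram $D_j$ for each $g_j$. By \eqref{eq-unique}, the juxtaposition of the $D_j$ is an expansion of $(1_l,\gamma,1_l)$. So the bands of $D_j$ are the pieces of $m_j$ bands of $\gamma$, counted at the top, and of $n_j$ bands, counted at the bottom. Hence $m_j=n_j$. Keeping one piece of each band shows that $\gamma=\gamma_0\oplus\cdots\oplus\gamma_k$, where $\gamma_j\in R_{m_j}$ and $D_j$ is an expansion of $(1_{m_j},\gamma_j,1_{m_j})$. Thus $g_j=\gamma_j$. If $\gamma$ is trivial, then deleting bands shows that every $\gamma_j$ is trivial.
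\qed

We may therefore regard $G_r$ as a subgroup of $G_{r+1}$ by means of $s$. Let $G_\infty$ be the union, and let $\chi\colon G_n\to H_1(G_\infty)$ be the natural homomorphisms.

\begin{lem}\label{lem-conj}
Let $g\in G_m$, $h\in G_n$ and $f\in\CG(m,m')$.
\begin{enumerate}
\item The subgroups $1_m\oplus G_n$ and $G_n\oplus 1_m$ are conjugate in $G_{m+n}$.
\item We have $\chi(g\oplus h)=\chi(g)\chi(h)$ and $\chi(f^{-1}gf)=\chi(g)$.
\end{enumerate}
\end{lem}

\Proof
Let $\tau_{m,n}\in B_{m+n}$ pass the first $m$ bands over the last $n$, without twisting. For a forest $F$ with $n$ roots and $l$ leaves, expanding $\tau_{m,n}$ gives $(1_m\oplus F)\tau_{m,l}=\tau_{m,n}(F\oplus 1_m)$. For $\beta\in R_l$, sliding $\beta$ through the crossing gives $(1_m\oplus\beta)\tau_{m,l}=\tau_{m,l}(\beta\oplus 1_m)$. Hence $\tau_{m,n}$ conjugates $1_m\oplus h$ to $h\oplus 1_m$. This proves (1), and also the first formula of (2), since $g\oplus h=(g\oplus1_n)(1_m\oplus h)$. Finally, the element $f\oplus f^{-1}$ of $G_{m+m'}$ conjugates $g\oplus 1_{m'}$ to $f^{-1}gf\oplus 1_m$.
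\qed

Fix an $H_1(G_\infty)$-module $M$. From now on, group homology has coefficients in $M$, with the action given by $\chi$, and we omit $M$ from the notation. By Lemma \ref{lem-conj}(2), conjugation by any morphism of $\CG$ induces an isomorphism on homology, using the identity map of $M$.

\section{Homological stability}\label{sec:stab}

We first construct an acyclic complex on which $G_r$ acts, and then run the induction.

\subsection{The splitting complex}

\begin{defn}
For $r\geq 1$, the \emph{splitting complex} $X_r$ is the following semi-simplicial set. A $p$-simplex is a class $[f;\bn]$, where $\bn=(n_0,\dots,n_{p+1})$ is a composition and $f\in\CG(r,|\bn|)$, under the equivalence relation
\[ (f;\bn)\sim\bigl(f\,(g_0\oplus\cdots\oplus g_{p+1});\bn'\bigr)\qquad\text{for } g_j\in\CG(n_j,n_j'). \]
The $j$-th face of $[f;\bn]$ is $[f;\partial_j\bn]$. The group $G_r$ acts by $g[f;\bn]=[gf;\bn]$.
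\end{defn}

\begin{prop}\label{prop-acyclic}
The complex $X_r$ is acyclic for every $r\geq1$.
\end{prop}

\Proof
For a composition $\bn$ of $l$, put $R_\bn=R_{n_0}\oplus\cdots\oplus R_{n_{p+1}}$. This subgroup contains all twists of bands in $R_l$, so $R_l/R_\bn=B_l/B_\bn$. Hence each forest $F$ with $r$ roots and $l\geq2$ leaves defines a semi-simplicial map
\[ Y_l\longrightarrow X_r,\qquad \beta R_\bn\longmapsto[F\beta;\bn]. \]
This map is injective. Indeed, if $[F\beta;\bn]=[F\beta';\bn']$, then $\beta^{-1}\beta'$ is a sum of morphisms $g_j\in\CG(n_j,n'_j)$, and Lemma \ref{lem-sum} gives $\bn=\bn'$ and $\beta^{-1}\beta'\in R_\bn$. Denote its image by $Y_F\cong Y_l$.

Every forest $E$ with $|\bn|$ roots is a sum $E_0\oplus\cdots\oplus E_{p+1}$, where $E_j$ has $n_j$ roots. Writing $n'_j$ for the number of leaves of $E_j$, we get
\[ [f;\bn]=[fE;\bn']. \]
Taking $f=F\beta E^{-1}$ shows that every simplex of $X_r$ lies in some $Y_F$. Taking $f=F\beta$, with $E$ as in \eqref{eq-cable}, gives $[F\beta;\bn]=[FF'\beta';\bn']$. Thus $Y_F\subseteq Y_{FF'}$ for every extension $FF'$ of $F$.

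Since forests with $r$ roots have common extensions, any finite set of simplices lies in a single $Y_F$, and $F$ may be chosen with arbitrarily many leaves. By Lemma \ref{lem-artin}, every reduced cycle in $X_r$ is a boundary.
\qed

\subsection{Orbits and stabilizers}
Define a semi-simplicial $G_r$-map
\[ t\colon X_r\to X_{r+1},\qquad t[f;n_0,\dots,n_p,n_{p+1}]=[f\oplus 1_1;n_0,\dots,n_p,n_{p+1}+1]. \]

\begin{lem}\label{lem-stab}
The map $t$ induces a bijection on orbits of simplices. For $\sigma=[f;n_0,\dots,n_p,b]$, put $K=G_{n_0}\times\cdots\times G_{n_p}$. Then
\[ (k_0,\dots,k_p,g)\longmapsto (f\oplus1_1)(k_0\oplus\cdots\oplus k_p\oplus g)(f\oplus 1_1)^{-1} \]
is an isomorphism from the pair $(K\times G_{b+1},K\times G_b)$ to the pair formed by the stabilizer of $t\sigma$ in $G_{r+1}$ and the stabilizer of $\sigma$ in $G_r$.
\end{lem}

\Proof
Two $p$-simplices $[f;\bn]$ and $[f';\bn']$ lie in the same orbit exactly when all the sets $\CG(n_j,n_j')$ are nonempty, that is, when $\bn\equiv\bn'\pmod{d-1}$. The residues of $n_0,\dots,n_p$ are arbitrary, and they determine that of $n_{p+1}$. Since $t$ preserves $n_0,\dots,n_p$, it is bijective on orbits. By definition, the stabilizer of $[f;\bn]$ is $f(G_{n_0}\oplus\cdots\oplus G_{n_{p+1}})f^{-1}$. The second claim now follows from the injectivity in Lemma \ref{lem-sum}.
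\qed

\subsection{Proof of stability}
It will be enough to prove surjectivity.

\begin{lem}\label{lem-inj}
Fix $i\geq0$. If $s_*\colon H_i(G_r)\to H_i(G_{r+1})$ is surjective for all $r\geq1$, then it is injective for all $r\geq 1$.
\end{lem}

\Proof
Let $\lambda\in\CG(1,d)$ be the caret. For $r\geq2$, let $c\colon G_r\to G_{r+d-1}$ be the isomorphism given by conjugation with $1_{r-1}\oplus\lambda$. For $g\in G_{r-1}$ we have $c(g\oplus1_1)=g\oplus 1_d$, so $c_*s_*=s_*^{d}$ on $H_i(G_{r-1})$. As $s_*$ maps this group onto $H_i(G_r)$, we get $c_*=s_*^{d-1}$ on $H_i(G_r)$. Since $c_*$ is injective and $d\geq2$, the map $s_*$ is injective on $H_i(G_r)$.

For $r=1$, conjugation by $\lambda$ and by $\lambda\oplus1_1$ identifies $s\colon G_1\to G_2$ with $s\colon G_d\to G_{d+1}$, which we have just treated.
\qed

\begin{thm}\label{thm-main}
Let $d\geq2$ and let $(G_r)_{r\geq1}$ be one of the families $RV_{d,r}$, $RV^+_{d,r}$, $bV_{d,r}$. For every $H_1(G_\infty)$-module $M$, the map $s_*\colon H_i(G_r;M)\to H_i(G_{r+1};M)$ is an isomorphism for all $i\geq0$ and all $r\geq1$.
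\end{thm}

\Proof
We induct on $i\geq 0$, treating all $r$ at once. Put $Q_q(n)=H_q(G_{n+1},G_n)$. Assume the theorem in degrees less than $i$. The long exact sequence then gives, for every $n\geq1$,
\[ Q_q(n)=0\ \text{ for } q<i,\qquad Q_i(n)=H_i(G_{n+1})/s_*H_i(G_n). \]
By Lemma \ref{lem-inj}, it suffices to show that $Q_i(r)=0$ for every $r$.

Consider a pair of stabilizers $(K\times G_{b+1},K\times G_b)$ as in Lemma \ref{lem-stab}. By Lemma \ref{lem-conj}(2), each factor acts on $M$ through $\chi$. The relative Lyndon--Hochschild--Serre spectral sequence
\[ H_u\bigl(K;Q_v(b)\bigr)\Longrightarrow H_{u+v}(K\times G_{b+1},K\times G_b) \]
shows that the homology of this pair vanishes in degrees less than $i$. It also shows that in degree $i$ the homology is generated by the image of $Q_i(b)$, and hence by the image of $H_i(G_{b+1})$.

By Proposition \ref{prop-acyclic} and Lemma \ref{lem-stab}, we can now apply Lemma \ref{lem-ss} to $t\colon X_r\to X_{r+1}$. We conclude that $Q_i(r)$ is generated by the images of the maps $H_i(L)\to H_i(G_{r+1})\to Q_i(r)$, where
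\[ L=(f\oplus 1_1)(1_a\oplus G_{b+1})(f\oplus1_1)^{-1} \]
and $[f;a,b]$ runs over the vertices of $X_r$. By Lemma \ref{lem-conj}(1), the subgroup $L$ is conjugate in $G_{r+1}$ to
\[ (f\oplus 1_1)(G_{b+1}\oplus 1_a)(f\oplus1_1)^{-1}. \]
Since $a\geq1$, this lies in $(f\oplus 1_1)(G_{a+b}\oplus 1_1)(f\oplus1_1)^{-1}=s(G_r)$. Conjugate subgroups have the same image in homology, for any coefficient module \cite[III.8]{Bro82}. So the image of $H_i(L)$ lies in $s_*H_i(G_r)$ and vanishes in $Q_i(r)$. Hence $Q_i(r)=0$.
\qed

\begin{rem}
The same proof works when $R_l$ is the symmetric group on $l$ letters. The role of $Y_l$ is then played by the Coxeter complex, which is an $(l-2)$-sphere. This recovers the stability theorem of Szymik and Wahl for the groups $V_{d,r}$.
\end{rem}

\end{document}
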